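\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Pin}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\Nt}{N_{\rm t}}
\newcommand{\lc}{\lambda_{\rm c}}
\newcommand{\la}{\lambda_{\rm anc}}
\newcommand{\sg}{\widetilde\nabla}

\begin{document}
\title{The Logarithmic Law of Cooperative Localization Holds Down to the Percolation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the squared position error bound (SPEB) of cooperative localization in planar Poisson networks of fixed mean degree. Xiong, Wu, Shen and Win bounded it by $O(\log\la^{-1})$, where $\la$ is the anchor density, under a connectivity assumption that forces the degree to diverge. We prove a two-sided logarithmic law at every agent density above a percolation threshold, and show that it fails below. The threshold is that of connectivity when bearings are measured, and that of rigidity when only ranges are measured. A typical agent of the infinite component has SPEB $(\kappa+o(1))\log\la^{-1}$, where $\kappa$ is given by two effective moduli, and no placement of the anchors improves $\kappa$. For range-only networks the constant is identified at all but countably many densities, and the mean SPEB, unlike the typical one, is infinite.
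\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} a cooperative network, agents infer their positions from measurements with their neighbors, and a few anchors supply the frame of reference. The usual benchmark for accuracy is the squared position error bound (SPEB), obtained from the equivalent Fisher information matrix (EFIM) \cite{SWW}. When anchors are scarce, position information travels over many hops, and one wants to know how much of it survives.

Barooah and Hespanha \cite{BH} proved that the error grows like $\log R$ at distance $R$ from an anchor, for graphs that are uniformly comparable to the square lattice and links that carry information in every direction. Xiong, Wu, Shen and Win \cite{XWSW} treated stochastic geometric networks, including those that measure only ranges. They obtained the order $\Theta(\log R)$ for one anchor \cite[Thm.~2]{XWSW}, and the upper bound $O(\log\la^{-1})$ for anchors of density $\la$ \cite[Prop.~6]{XWSW}. They assume that the whole network is connected with high probability, so the mean degree must grow at least logarithmically with the number of agents. The analysis of range-only localization in \cite{JM} also needs a diverging degree, and the recent Poisson analysis in \cite{MX} concerns a single target without cooperation.

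At bounded degree, sharp results are known for scalar problems. These include Green function asymptotics on lattice percolation clusters \cite{ADS,DG} and homogenization on supercritical Poisson clouds \cite{AV}. The EFIM, however, is a system and has no maximum principle. With ranges alone it is the stiffness matrix of a spring network. Such networks have been homogenized when a Korn inequality is assumed \cite{NV}, but a Poisson network contains flexible parts of every size. The relevant notion is then rigidity percolation \cite{H98,H01}, which is not witnessed by paths.

\begin{table}[t]
\centering
\caption{Error scaling laws for planar cooperative networks.}
\label{tbl}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
Reference & Network & Range-only case & One anchor, per direction & SPEB with uniform anchors\\ \hline\hline
\cite{BH} & comparable to $\Z^2$ & no & $\Theta(\log R)$ & --\\ \hline
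\cite{XWSW} & lattice & yes & $\Theta(\log R)$ & $\Theta(\log\la^{-1})$\\ \hline
\cite{XWSW} & random, degree $\to\infty$ & yes & $\Theta(\log R)$ & $O(\log\la^{-1})$\\ \hline
This paper & random, any $\lambda>\lc$ & yes$^{*}$ & $(2\kappa+o(1))\log R$ & $(\kappa+o(1))\log\la^{-1}$\\ \hline
\multicolumn{5}{l}{$^{*}$The order holds at every $\lambda>\lc$, and the constant outside a bounded, at most countable set.}
\end{tabular}
\end{table}

Our results, compared with earlier ones in Table~\ref{tbl}, are the following.
\begin{itemize}
\item We remove the connectivity assumption. For both measurement types the logarithmic law holds at every density above the percolation threshold $\lc$, and fails at every density below it.
\item We prove the missing lower bound for uniform anchors and identify the leading constants.
\item We show that random anchors are optimal to first order, even against placements that know the agents' positions.
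\item We show that the law holds in the mean when bearings are measured, and fails in the mean when they are not.
\end{itemize}

Section~\ref{sec:model} gives the model. Section~\ref{sec:core} defines the threshold and the constant. Section~\ref{sec:main} states the scaling laws, and Section~\ref{sec:disc} discusses them. The proofs are in the appendices.

\emph{Notations:} $D(x,r)$ is the disc of center $x$ and radius $r$, and $e^\perp$ is $e$ rotated by $\pi/2$. We write $|\cdot|$ for norm, area or cardinality, and $F:F'={\rm tr}(F^{\rm T}F')$. Logarithms are natural. The constants $c,C>0$ may change from line to line.

\section{System Model and Error Bounds}\label{sec:model}
The agents come from a Poisson process $X$ of intensity $\lambda$ in $\R^2$. Two nodes are linked if their distance is at most $1$. A link of length $r$ and direction $e$ carries the information matrix
\[
J(re)=a(r)\,ee^{\rm T}+b(r)\,e^\perp e^{\perp\rm T}.
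\]
Here $a$ is continuous on $(0,1]$ with positive infimum. If the nodes have $\Nt\ge2$ antennas, $b$ has the same properties. If $\Nt=1$, then $b\equiv0$. Any singularity at $0$ is allowed, so the laws $a\propto r^{-\gamma}$ and $b\propto r^{-\gamma-2}$ of \cite{XWSW} are covered.

A \emph{displacement} $v$ assigns a vector $v_x\in\R^2$ to each node. Its \emph{energy} is
\[
\En(v)=\sum_{\text{links }xy}(v_x-v_y)^{\rm T}J(x-y)(v_x-v_y),
\]
and $\En(v;\Omega)$ is the same sum over the links with midpoint in $\Omega$. The EFIM is the matrix of $\En$ on displacements that vanish at the anchors. Hence the error bound of agent $x$ in the unit direction $u$, and its SPEB, are
\begin{equation}\label{var}
{\rm dp}(x;u)=\sup_{v=0\text{ at anchors}}\frac{(u\cdot v_x)^2}{\En(v)},\qquad {\rm sp}(x)={\rm dp}(x;u)+{\rm dp}(x;u^\perp),
\end{equation}
with $0/0=0$. We keep \eqref{var} as the definition when the EFIM is singular or the network is infinite. The value $\infty$ is allowed.

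\section{The Rigid Core and the Effective Moduli}\label{sec:core}
\subsection{The Rigid Core}
A \emph{trivial motion} is a map $t(x)=t_0$ if $\Nt\ge2$, and a map $t(x)=t_0+Ax$ with $A$ antisymmetric if $\Nt=1$. A \emph{flex} of a node set $V$ is a displacement that gives zero energy to every link inside $V$. A subset $U$ is \emph{locked in} $V$ if every flex of $V$ agrees on $U$ with a trivial motion. A finite set is \emph{rigid} if it is locked in itself.

Rigid sets are connected, and for $\Nt\ge2$ the converse holds. Two locked sets with two common nodes have a locked union. For $\Nt=1$ a link $xy$ imposes the linear constraint $(x-y)\cdot(v_x-v_y)=0$. We use two classical facts about nodes in generic position, which Poisson points are almost surely (a.s.).
\begin{itemize}
\item[(R1)] Rigidity depends only on the graph, and complete graphs are rigid \cite{AR}.
\item[(R2)] The links of a minimal linearly dependent set of constraints form a rigid graph. This follows from Laman's theorem \cite{La}; see \cite{JJ}.
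\end{itemize}
The next fact holds for both measurement types.
\begin{itemize}
\item[(R3)] Let $\Omega$ be compact and connected. Say that it is \emph{filled} if $D(y,1/10)$ contains two nodes for every $y\in\Omega$. In that case the nodes within distance $1/2$ of $\Omega$ form a rigid set.
\end{itemize}
Indeed, the nodes in $D(y,1/2)$ form a clique, and nearby cliques share two nodes.

\begin{definition}[Core]
The \emph{core} of $X$ is the set of nodes that lie in arbitrarily large rigid sets. A point $x\in\R^2$ is \emph{attached} if it lies in the core of $X\cup\{x\}$. The \emph{threshold} is $\lc=\inf\{\lambda:\PP(0\text{ is attached})>0\}$.
\end{definition}

Thus $\lc$ is the threshold of continuum percolation if $\Nt\ge2$, and of rigidity percolation if $\Nt=1$. Counting paths gives $\lc\ge1/\pi$, and (R3) with a Peierls argument gives $\lc<\infty$.

\begin{proposition}\label{prop:core}
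For every $\lambda>0$ the following holds a.s. Every finite subset of the core is locked in some finite subset of $X$. Every node outside the core is moved by a finitely supported flex of $X$.
\end{proposition}
\begin{IEEEproof} See Appendix~\ref{app:core}. \end{IEEEproof}

By the Mecke formula and stationarity, the same holds for $X\cup\{0\}$. Holroyd \cite{H01} proved the analogous statement for the triangular lattice away from its critical point.

\subsection{The Effective Moduli}
Very short links may have weights with infinite mean, so we move their ends together. A \emph{clump} is a component of the graph of links shorter than $(2\pi\lambda)^{-1/2}$. This graph has mean degree $1/2$, so clump sizes have exponential tails. Let $\bar x$ be the barycenter of the clump of $x$. For a $2\times2$ matrix $F$, the energy of $x\mapsto F\bar x$ in a unit square then has all moments.

For a half-open square $\Lambda$, let $\Lambda^\circ$ be the set of its points at distance more than $1$ from its complement, and put
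\[
\Phi(F,\Lambda)=\min\{\En(v;\Lambda):\ v_x=F\bar x\text{ for all }x\in X\setminus\Lambda^\circ\}.
\]
The same definition for general sets gives a stationary, integrable, subadditive set function. By the subadditive ergodic theorem, in the form used in \cite{DM}, a.s.\ for every square $\Lambda$,
\begin{equation}\label{Q}
\lim_{r\to\infty}\frac{\Phi(F,r\Lambda)}{|r\Lambda|}=Q(F):=\inf_{L}\frac{\EE\,\Phi(F,[0,L)^2)}{L^2}.
\end{equation}
The limit $Q$ is a nonnegative quadratic form. Let $\widetilde F$ be $F$ if $\Nt\ge2$, and the symmetric part of $F$ if $\Nt=1$. We define $\sg w$ from $\nabla w$ in the same way.

\begin{proposition}\label{prop:Q}
For $\lambda>\lc$,
\begin{equation}\label{Qb}
c|\widetilde F|^2\le Q(F)\le\frac{\lambda^2}2\int_{|z|\le1}(Fz)^{\rm T}J(z)Fz\,{\rm d}z .
\end{equation}
Moreover, $Q(uk^{\rm T})=\mu_{\rm L}(u\cdot k)^2+\mu_{\rm T}(u\cdot k^\perp)^2$ for some $\mu_{\rm L},\mu_{\rm T}\in(0,\infty)$.
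\end{proposition}
\begin{IEEEproof} See Appendix~\ref{app:back}. \end{IEEEproof}

The constant in the scaling laws is
\begin{equation}\label{kappa}
\kappa=\kappa(\lambda)=\frac1{4\pi}\Big(\frac1{\mu_{\rm L}}+\frac1{\mu_{\rm T}}\Big).
\end{equation}

\section{Large-Scale Networks}\label{sec:main}
\subsection{The Typical Agent}
\begin{condition}\label{c1}
The density $\lambda$ is fixed and $R\to\infty$. The network region $\mathcal R$ contains $D(0,\rho)$, where $\rho/R\to\infty$, and it may be the whole plane. The agents are the origin and the points of $X\cap\mathcal R$.
\end{condition}

\begin{condition}[Uniform Anchors]\label{c2}
The anchors are the points of $RY$ in $\mathcal R$, where $R=\la^{-1/2}$. The set $Y$ is independent of $X$, locally finite, avoids $0$, and has infinitely many points in each open quadrant.
\end{condition}

Poisson anchors and randomly shifted lattices of density $\la$ satisfy Condition~\ref{c2}.

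\begin{theorem}\label{thm:main}
The function $\kappa$ is nonincreasing on $(\lc,\infty)$. There is $\lambda_*<\infty$ with the following property. Let $\lambda>\lc$. Put $\bar\kappa=\kappa(\lambda)$ if $\Nt\ge2$ or $\lambda\ge\lambda_*$, and let $\bar\kappa$ be the left limit $\kappa(\lambda-)$ otherwise. Under Condition~\ref{c1}, for every $\epsilon>0$, each statement below holds with probability tending to $1$.
\begin{itemize}
\item[(a)] Let $\nu=Re$, with $e$ a fixed unit vector, be the only anchor. Fix any unit vector $u$ if $\Nt\ge2$, and take $u=e$ if $\Nt=1$. If $0$ and $\nu$ are attached, then
\[
2\kappa-\epsilon\le\frac{{\rm dp}(0;u)}{\log R}\le2\bar\kappa+\epsilon .
\]
Otherwise ${\rm dp}(0;u)=\infty$.
\item[(b)] Let the anchors satisfy Condition~\ref{c2}. If $0$ is attached, then
\[
\kappa-\epsilon\le\frac{{\rm sp}(0)}{\log\la^{-1}}\le\bar\kappa+\epsilon .
\]
Otherwise ${\rm sp}(0)=\infty$.
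\end{itemize}
If $\lambda<\lc$, both error bounds are infinite with probability tending to $1$.
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:main}. \end{IEEEproof}

We have $0<\kappa\le\bar\kappa<\infty$, so the order is logarithmic at every $\lambda>\lc$. By monotonicity, $\bar\kappa=\kappa$ outside a bounded and at most countable set, which is empty if $\Nt\ge2$. By the Mecke formula, the theorem describes all but a vanishing fraction of the agents in a ring around the single anchor, or in the interior of a network with stationary anchors.

\subsection{Arbitrary Anchor Placement}
\begin{theorem}\label{thm:place}
Let $\lambda>\lc$, let $\mathcal R$ be a disc whose radius tends to infinity, and let $\la\to0$. Place at most $\la|\mathcal R|$ anchors by any rule, which may depend on $X$. For every $\epsilon>0$, the fraction of agents with ${\rm sp}<(\kappa-\epsilon)\log\la^{-1}$ tends to $0$ in probability.
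\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:main}. \end{IEEEproof}

\subsection{The Mean Error}
\begin{theorem}\label{thm:mean}
Let $\lambda>\lc$ and $\mathcal R=\R^2$.
\begin{itemize}
\item[(a)] Let $\Nt\ge2$. For one anchor, $\EE[{\rm sp}(0)\mid 0,\nu\text{ attached}]\sim4\kappa\log R$. For Poisson anchors, $\EE[{\rm sp}(0)\mid0\text{ attached}]\sim\kappa\log\la^{-1}$.
\item[(b)] Let $\Nt=1$. For Poisson anchors of any density $\la\le1$, ${\rm sp}(0)$ is a.s.\ finite when $0$ is attached, but $\PP({\rm sp}(0)>t\mid0\text{ attached})\ge ct^{-1/2}$ for $t\ge1$. In particular the conditional mean is infinite.
\end{itemize}
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:mean}. \end{IEEEproof}

\section{Discussions}\label{sec:disc}
\subsection{The Nearest Anchor Gives Half of the Information}
The upper bounds in \cite{XWSW} retain only the nearest anchors. For $\Nt\ge2$, one attached anchor at distance $\la^{-1/2}$ gives an SPEB of about $2\kappa\log\la^{-1}$ by Theorem~\ref{thm:main}(a). This is twice the true value. Half of the single-anchor error accumulates around the anchor, and that half disappears when many anchors share the load.

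\subsection{A Closed-Form Bound}
Evaluating \eqref{Qb} on rank-one matrices gives, for every $\lambda>\lc$,
\[
\kappa\ge\frac2{\pi^2\lambda^2}\bigg[\Big(\int_0^1(3a+b)r^3{\rm d}r\Big)^{-1}+\Big(\int_0^1(a+3b)r^3{\rm d}r\Big)^{-1}\bigg].
\]

\section{Conclusion}
The logarithmic law requires percolation rather than connectivity, and its constant depends only on two effective moduli. Two points remain open for range-only networks. We have not proved that $\kappa$ is left-continuous, which would give $\bar\kappa=\kappa$ everywhere. We have also not decided whether a core exists at $\lambda=\lc$.

\appendices
\section{Pinned Nodes and Proof of Proposition~\ref{prop:core}}\label{app:core}
For a bounded set $\Lambda$, let $\Pin(\Lambda)$ be the set of nodes fixed by every flex of $X$ that vanishes outside $\Lambda$. It contains the nodes outside $\Lambda$, and it decreases as $\Lambda$ grows. It also contains the core, since a trivial motion that vanishes at two nodes is zero.

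\begin{lemma}\label{lem:ext}
The following hold a.s.
(i) A set locked in a finite set $V$ lies in a rigid subset of $V$.
(ii) Every displacement on $\Pin(\Lambda)$ extends to $X$ so that all links not inside $\Pin(\Lambda)$ have zero energy.
\end{lemma}
\begin{IEEEproof}
For $\Nt\ge2$ both claims are statements about connected components, and are clear. Let $\Nt=1$.

(i) The constraint of any pair in the locked set is a combination of link constraints. So the pair is a link or, by (R2), lies in a rigid set. A flex of the union of these sets satisfies all the pair constraints. By (R1) it is trivial on the locked set, and hence on the union.

(ii) Keep the nodes within distance $1$ of $\Lambda$. Add two generic points, joined to each other and to all kept nodes outside $\Lambda$. These two points and the kept nodes of $\Pin(\Lambda)$ form a maximal locked set $U$, which is rigid by the proof of (i). By (R2) and maximality, a minimal dependent set with one link inside $U$ lies entirely inside $U$. So the constraints inside $U$ and the remaining constraints span independent subspaces. Given $v$ on $U$, we can therefore find $v'$ on which the former take the same values as on $v$, and the latter vanish. Then $v'-v$ is a trivial motion on $U$, and we subtract this motion from $v'$.
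\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:core}]
Let $\Pin_\infty=\bigcap_\Lambda\Pin(\Lambda)$. This set grows when nodes are added, and by stationarity it is empty or infinite. It suffices to show that each of its finite subsets is locked in a finite subset of $X$, for then Lemma~\ref{lem:ext}(i) identifies $\Pin_\infty$ with the core. We compare bulk fluctuations with a boundary effect, as Aizenman and Wehr did for random fields \cite{AW}.

Call $z\in\R^2$ \emph{$L$-effective} if some finite $U\subset\Pin_\infty$ is locked in $(X\cup\{z\})\cap D(z,L)$ but in no finite subset of $X$. Suppose that the claim fails for some $U$ with positive probability. By (R3), adding enough independent uniform points in a large disc locks $U$ with positive probability. Add them one at a time. One of them is effective for the configuration that precedes it, and the law of that configuration is absolutely continuous with respect to that of $X$. Hence $\alpha=\PP(0\text{ is $L$-effective})>0$ for some $L$.

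Let $\Lambda=[-s,s]^2$, and let $\Lambda^+$ be its $1$-neighborhood. Let $X_i$ be $X$ together with $i$ independent uniform points of $\Lambda$. Restrict the flexes of $X_i\cap\Lambda^+$ to the nodes in $\Lambda^+\setminus\Lambda$, and let $d_i$ be the dimension of the resulting space. Then $d_i$ is nonincreasing and $\EE d_0\le Cs$.

If the next point $z$ is $L$-effective for $X_i$ and $D(z,L)\subset\Lambda$, then $d_{i+1}<d_i$. To see this, take a flex $v$ of $X_i\cap\Lambda^+$ that is not trivial on $U$. A flex of $X_{i+1}\cap\Lambda^+$ with the same boundary values would equal $v$ on $U$, because $U$ is pinned. But it must be trivial on $U$.

By the ergodic theorem, such points $z$ for $X$ cover a fraction at least $\alpha/2$ of $\Lambda$ with probability $1-o(1)$ as $s\to\infty$. Put $N=|X\cap\Lambda|$ and $\mu=4\lambda s^2$. The law of $X_i$ has density $N(N-1)\cdots(N-i+1)/\mu^i$ with respect to that of $X$. The second moment of this density is $\sum_k\binom ik^2k!\,\mu^{-k}\le e^{i^2/\mu}$. By Cauchy--Schwarz, the same covering statement holds for $X_i$, uniformly in $i\le Ts$, for any fixed $T$. Therefore $Cs\ge\EE d_0\ge(\alpha/2-o(1))Ts$. This is false for large $T$.
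\end{IEEEproof}

\section{Local Locking Above the Threshold}\label{app:lock}
Proposition~\ref{prop:core} does not bound the size of the set that does the locking. We now obtain such a bound. Let $\lc<\lambda'\le\lambda$, and let $X'\subset X$ be an independent thinning of intensity $\lambda'$. Primes mark objects defined from $X'$. Put $B^j=[-jn,jn]^2$.

\begin{lemma}\label{lem:circ}
Let $\Nt=1$. With probability tending to $1$ as $n\to\infty$, there are at least $c(\log n)^{3/2}$ nested circuits of $\Z^2$ in $B^8$ that surround $B^4$, lie at mutual distance at least $100$, and have every vertex within distance $3$ of the core of $X'$.
\end{lemma}
\begin{IEEEproof}
We combine a crossing estimate with a sharp threshold, in the spirit of \cite{BR}.

\emph{1) Discretization.} By scaling, there are $\lambda_1<\lambda'$ and $\varrho<1$ such that the network of intensity $\lambda_1$ and range $\varrho$ has a core. Take $\eta$ with $1/\eta$ an integer and $\varrho+2\sqrt2\eta<1$. Give $M$ \emph{slots} to each square of side $\eta$ centered on $\eta\Z^2$. Join two slots if their centers are within $\varrho+\sqrt2\eta$. Occupy the slots independently with probability $p$, and let $S$ be the core of the occupied graph, in the sense of (R1).

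Slots of one square have the same neighbors. If a rigid set contains three of them, it stays rigid when one is deleted. Indeed, the neighbors of the deleted slot are the other two and vertices joined to both, so they form a rigid set, and every flex extends to the deleted slot. Thus two vertices per square suffice to produce a core.

Fix $\lambda_1\eta^2<\beta_0<\beta_4<\lambda'\eta^2$, and put $p_0=\beta_0/M$ and $p_4=\beta_4/M$. For large $M$, ${\rm Bin}(M,p_0)$ dominates $\min\{2,{\rm Poi}(\lambda_1\eta^2)\}$, so $S\ne\emptyset$ a.s.\ at $p_0$. Also $p_4\le1-e^{-\lambda'\eta^2/M}$. So at $p_4$ the occupied graph can be embedded in $X'$, each slot in its own square, and $S$ is then mapped into the core of $X'$.

Call a site of $\Z^2$ open if it is within distance $2$ of $S$, and a bond open if both ends are. It suffices to find open circuits at $p_4$.

\emph{2) Crossings.} Each slot of $S$ has an incident edge that lies in arbitrarily large rigid sets. Finite unions of these sets are rigid, so their full union is an infinite connected subset of $S$. Hence there is an infinite open cluster at $p_0$.

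Let $H(s,t)$ be the event of an open left-right crossing of $[-s,s]\times[-t,t]$. A path from $[-m,m]^2$ to infinity crosses one of four $2m\times6m$ rectangles the short way. So $\PP_{p_0}(H(m,3m))\ge1/5$ for large $m$. The bond process is positively associated and invariant under the symmetries of $\Z^2$. For such processes \cite[Thm.~1]{KT} gives $\PP(H(\rho m,m))\ge\psi_\rho(\PP(H(m,\rho m)))$, where $\psi_\rho$ is an increasing homeomorphism of $[0,1]$ that depends only on $\rho$. Hence $\PP_{p_0}(H(100m,m))\ge c$.

\emph{3) Amplification.} Let $p_0<\dots<p_4$ be equally spaced, and put
\[
H_j=H((100-2j)m,(1+2j)m),\qquad q_j=1-\PP_{p_j}(H_j).
\]
We claim that
\begin{equation}\label{amp}
(1-q_j)\,q_{j+1}\le Cq_j/\log m .
\end{equation}
We may replace $S$ by the union of the rigid sets with between $l$ and $l'$ vertices, provided $C$ does not depend on $l,l'$. We then let $l'\to\infty$ and $l\to\infty$. After this replacement, each crossing event depends on finitely many slots.

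Let $\Delta_i$ be the difference operator in slot $i$. For $p\in[p_0,p_4]$, Talagrand's inequality \cite[Thm.~1.5]{Ta} reads
\[
{\rm Var}\,g\le C\sum_i\frac{\|\Delta_ig\|_2^2}{1+\log(\|\Delta_ig\|_2/\|\Delta_ig\|_1)} .
\]
Let $g$ be increasing with values in $[0,1]$, and put $I_i=\EE\Delta_ig$. Each summand increases with $\|\Delta_ig\|_2\in[I_i,I_i^{1/2}]$, so it is at most $2I_i/\log(1/I_i)$.

We make the $I_i$ small by the averaging trick of \cite{BKS}. Let $g$ be the average of the indicators of the translates of $H((99-2j)m,(2+2j)m)$ by $\{-m,\dots,m\}^2$. Then $1_{H_j}\le g\le1_{H_{j+1}}$. By the mean value theorem, some $p\in[p_j,p_{j+1}]$ has $\sum_iI_i=\frac{\rm d}{{\rm d}p}\EE_pg\le Cq_j$. By translation invariance, each $I_i$ is at most $(2m+1)^{-2}$ times this sum. Hence ${\rm Var}\,g\le Cq_j/\log m$. On the other hand, ${\rm Var}\,g\ge\PP(g=1)\PP(g=0)\ge(1-q_j)q_{j+1}$. This proves \eqref{amp}.

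Since $q_j\le q_0\le1-c$, we get $q_4\le C(\log m)^{-4}$. Take $m=\lfloor n(\log n)^{-3/2}\rfloor$. There are $O(\log^3n)$ translates of $H_4$ and of its rotation with centers in $m\Z^2\cap B^9$, so all of them occur with probability $1-o(1)$. Their crossings join into a circuit within distance $20m$ of the boundary of each square $[-200im,200im]^2$, $i\in\mathbb N$, that lies between $B^5$ and $B^7$.
\end{IEEEproof}

\begin{lemma}\label{lem:lock}
Suppose that $\Nt\ge2$ or $\lambda'<\lambda$. With probability tending to $1$ as $n\to\infty$, the set $\Pin'(B^9)\cap B^3$ is locked in $X\cap B^{10}$.
\end{lemma}
\begin{IEEEproof}
If $\Nt\ge2$, each node of this set lies in a component of $X'\cap B^{10}$ of diameter at least $n$. With probability tending to $1$ there is only one such component \cite{PP}.

Let $\Nt=1$. We expose $X\setminus X'$ in successive annuli, as in \cite{BT}, but count dimensions instead of clusters. Condition on $X'$. Let $\Gamma_1,\dots,\Gamma_k$ be the circuits of Lemma~\ref{lem:circ}, outermost first, and put $\Pin=\Pin'(B^9)$. Let $V_j$ consist of the nodes of $\Pin$ inside $\Gamma_j$ or within distance $10$ of one of its vertices, and put $V_{k+1}=\Pin\cap B^3$. These sets decrease.

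Let $Z_j$ be the space of flexes of $X'\cap B^{10}$ together with the points of $X\setminus X'$ within distance $20$ of $\Gamma_1\cup\dots\cup\Gamma_j$. Let $d_j$ be the dimension of $Z_{j-1}$ restricted to $V_j$, modulo trivial motions.

Suppose that $v\in Z_{j-1}$ is trivial on $\Pin\cap D(z,10)$ for each vertex $z$ of $\Gamma_j$. We claim that it is trivial on $V_j$. Consecutive discs share two core nodes, so the trivial motions coincide, and we may subtract their common value. Now keep $v$ on the part of $\Pin$ inside $\Gamma_j$, and set it to zero on the rest of $\Pin$. All links inside $\Pin$ have zero energy. By Lemma~\ref{lem:ext}(ii), this displacement extends to a flex of $X'$ that vanishes outside $B^9$. It therefore vanishes on $\Pin$, which proves the claim.

It follows that the dual of our $d_j$-dimensional space has a basis of functionals, each of which annihilates trivial motions and involves only one disc $D(z,10)$. That disc is filled by $X\setminus X'$ with a fixed probability $q>0$, independently of what was exposed before. If it is filled, the functional vanishes on $Z_j$ by (R3). So the conditional mean of $d_{j+1}$ is at most $(1-q)d_j$. Since $d_1\le2|X'\cap B^9|$, the probability that $d_{k+1}\ne0$ is at most $o(1)+Cn^2(1-q)^{c(\log n)^{3/2}}=o(1)$.
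\end{IEEEproof}

\section{A Korn Inequality and Proof of Proposition~\ref{prop:Q}}\label{app:back}
\subsection{Good Blocks}
For $z\in\Z^2$ put $B_z^j=nz+B^j$ and $U_z=\Pin'(B_z^9)\cap B_z^3$. The \emph{cell} of $z$ is $nz+[-n/2,n/2)^2$. Two sites are \emph{neighbors} if their sup-distance is $1$. We shift the grid by an independent uniform vector, omitted from the notation, so that the construction is stationary. Call $z$ \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] For every displacement $v$ on $X$, the trivial motion $t_z$ fitted to $v$ on $U_z$ by least squares satisfies $\sum_{x\in U_z}|v_x-t_z(x)|^2\le K\En(v;B_z^{10})$.
\item[(G2)] $\Pin'(B_z^{11})\cap B_z^1$ contains two nodes at distance at least $1/K$.
\item[(G3)] $X'$ has at most $K$ links inside $B_z^3$, each with $|J|\le K$. The clumps of $X'$ that meet $B_z^3$ lie in $B_z^4$.
\end{itemize}
This event depends only on the points in $B_z^{12}$. Under the hypothesis of Lemma~\ref{lem:lock}, its probability is as close to $1$ as we wish if we choose $n$, and then $K$, large. The same is true with $\lambda'=\lambda$ and $n=2$ once $\lambda$ exceeds some $\lambda_*$, because $B_z^{12}$ is then filled and its clumps are small with high probability. We call $\lambda'$ \emph{admissible} in all these cases. Constants may now depend on $n$ and $K$.

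By \cite{LSS}, the good sites dominate Bernoulli site percolation with parameter close to $1$. Let $\G$ be their infinite cluster in the square lattice. A \emph{hole} is a component of $\Z^2\setminus\G$ for the neighbor relation. We use three standard facts about this regime \cite{DP}:
\begin{itemize}
\item The diameters of holes have exponential tails.
\item The sites of $\G$ that neighbor a given hole form a connected set.
\item $\G$ has at least $c\rho^2$ sites in $D(0,\rho)$, except with probability $Ce^{-c\rho}$.
\end{itemize}
Let $W_z$ be one plus the largest diameter of a hole that contains $z$ or a neighbor of $z$. It has exponential tails, and a.s.\ $\max_{|z|\le r}W_z=O(\log r)$.

Put $\pi(z)=z$ on $\G$. On each hole, let $\pi$ be the lexicographically first site of $\G$ that neighbors the hole, and redefine $t_z=t_{\pi(z)}$. Take a smooth partition of unity $\sum_z\vartheta(\cdot-z)=1$ with $\vartheta$ supported in $[-3/4,3/4]^2$. To a displacement $v$ we associate the fields
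\[
w(x)=\sum_z\vartheta(x/n-z)\,t_z(x),\qquad w^r(x)=w(rx).
\]
The map $v\mapsto w$ is linear and reproduces trivial motions. Also $w=t_z$ on the central square of side $n/2$ of the cell of $z$.

If $z,z'$ are good neighbors, the two nodes in (G2) lie in $U_z\cap U_{z'}$. This has two consequences. First, unions of the $U_z$ over finite connected subsets of $\G$ are locked. So by Lemma~\ref{lem:ext}(i), $U_z$ lies in the core of $X$ for $z\in\G$. Second,
\[
|t_z(x)-t_{z'}(x)|\le C(1+|x-nz|)\,\En(v;B_z^{11})^{1/2}.
\]
We sum this along the boundary of a hole. For any neighbors $z,z'$ we obtain, on the cell of $z$,
\begin{equation}\label{loc}
|t_z-t_{z'}|+|\sg w|\le CW_z^C\,\En(v;D(nz,CW_z))^{1/2}.
\end{equation}
The bound on $\sg w$ follows from the bound on the differences, since $\sg t_z=0$ and the $\vartheta$ sum to $1$.

\begin{lemma}\label{lem:korn}
A.s., for bounded open sets with $\overline\Omega\subset\Omega'$, all large $r$ and all $v$,
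\[
\|\sg w^r\|_{L^{3/2}(\Omega)}\le C|\Omega'|^{1/6}\,\En(v;r\Omega')^{1/2}.
\]
\end{lemma}
\begin{IEEEproof}
Let $E_y$ be the energy in the cell of $y$, and put $T_y=\sum_zW_z^C\,1\{|y-z|\le CW_z\}$. The field $T$ is stationary and has all moments. By \eqref{loc} and H\"older's inequality,
\[
\int_{r\Omega}|\sg w|^{3/2}\le C\sum_yT_yE_y^{3/4}\le C\Big(\sum_yT_y^4\Big)^{1/4}\En(v;r\Omega')^{3/4},
\]
where the sums run over the cells inside $r\Omega'$. The ergodic theorem bounds $\sum_yT_y^4$ by $Cr^2|\Omega'|$. Rescaling gives the claim.
\end{IEEEproof}

On a bounded connected Lipschitz domain, the classical Korn and Poincar\'e inequalities give $\inf_t\|w^r-t\|_{W^{1,3/2}}\le C\|\sg w^r\|_{L^{3/2}}$, with the infimum over trivial motions. We use Lemma~\ref{lem:korn} together with this bound.

\subsection{Proof of Proposition~\ref{prop:Q}}
For the upper bound, let $\Lambda=[0,L)^2$. Take $v_x=Fx$ on the clumps contained in $\Lambda^\circ$, and $v_x=F\bar x$ on the others. Links inside a clump of the second kind have zero energy. The other links that touch such clumps have bounded weight, and contribute $O(L)$ to $\EE\,\En(v;\Lambda)$. By the Mecke formula, the remaining links contribute at most $L^2$ times the right side of \eqref{Qb}.

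For the lower bound, let $\Lambda$ be the unit square centered at $0$. Let $v$ be a minimizer for $\Phi(F/r,r\Lambda)$, equal to $F\bar x/r$ outside $r\Lambda$. Within distance $Cr$ of the origin, hole diameters, clump diameters and the block energies of $F\bar x$ are all $r^{o(1)}$. So (G1) and (G2) show that $w^r\to Fx$ locally uniformly outside $\overline\Lambda$.

Let $0\le\zeta\le1$ be smooth, equal to $1$ near $\overline\Lambda$, and supported in $(1+\delta)\Lambda$. Integration by parts gives $\int\zeta\,\sg w^r\to\widetilde F\int\zeta$. Lemma~\ref{lem:korn} then yields
\[
|\widetilde F|^2\le C\lim_r\En(v;(1+2\delta)r\Lambda)\le C\big(Q(F)+C\delta|F|^2\big).
\]
Let $\delta\to0$.

Tiling a large rotated square by squares of side $L$ shows that the limit \eqref{Q} does not depend on the orientation of the square. Hence $Q(OFO^{\rm T})=Q(F)$ for orthogonal $O$. Reflection in the line through $k$, together with rotation invariance, gives the form of $Q(uk^{\rm T})$. The moduli are positive because a nonzero rank-one matrix has a nonzero symmetric part. \hfill$\blacksquare$

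\section{Estimates Around One Node}\label{app:one}
Fix $\lambda>\lc$, an admissible $\lambda'$ and a unit vector $u$. Write $Q'$ and $\kappa'$ for the quantities at density $\lambda'$.

\subsection{Lower Semicontinuity of the Energy}
\begin{lemma}\label{lem:lsc}
The following holds a.s. Let $\Omega$ be bounded and open. Let $v^r$, $r\to\infty$, be a sequence of displacements on $X$ whose fields $w^r$ converge in $L^4(\Omega)$ to $\omega\in W^{1,3/2}(\Omega)$. Then
\[
\int_\Omega Q'(\nabla\omega)\le\liminf_r\En(v^r;r\Omega).
\]
\end{lemma}
\begin{IEEEproof}
We use the blow-up method \cite{FM}. Flexible nodes may have huge displacements at no cost, so the cutoff must vary only across good blocks.

Pass to a subsequence along which the lower limit is a finite limit and the measures $\En(v^r;r\,\cdot)$ converge vaguely on $\Omega$ to a measure $\mu$. Fix a square $\Lambda$ of side $s$ with $\overline\Lambda\subset\Omega$, an affine map $\ell$ with gradient $F$, and a small $\delta>0$. Let $0\le\psi\le1$ have Lipschitz constant $(\delta s)^{-1}$, vanish within distance $\delta s$ of the complement of $\Lambda$, and equal $1$ beyond distance $2\delta s$. Write $v=v^r$. For $x\in X'$ in the cell of $z$, put
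\[
\psi_x=\psi(n\pi(z)/r),\qquad\ell_x=\ell(\bar x/r),\qquad\hat v_x=\psi_xv_x+(1-\psi_x)\ell_x ,
\]
where $\bar x$ refers to the clumps of $X'$.

For large $r$ we have $\hat v_x=\ell_x$ outside $(r\Lambda)^\circ$. Let $\Pin=\Pin'((r\Lambda)^\circ)$. By Lemma~\ref{lem:ext}(ii), $\Phi'(F/r,r\Lambda)$ is at most the energy of $\hat v$ on the links inside $\Pin$ with midpoint in $r\Lambda$. On such a link,
\[
\hat v_x-\hat v_y=\psi_x(v_x-v_y)+(1-\psi_x)(\ell_x-\ell_y)+(\psi_x-\psi_y)(v_y-\ell_y).
\]
In the limit, the first terms have total energy at most $\mu(\overline\Lambda)$. By the ergodic theorem, the second terms have total energy at most $C|F|^2\delta s^2$.

If $\psi_x\ne\psi_y$, the cells of $x$ and $y$ are neighbors and do not belong to one hole. So one of them is the cell of some $z\in\G$, and $B_z^9\subset(r\Lambda)^\circ$. It follows that $x,y\in U_z$. Also $|\psi_x-\psi_y|\le CW_z/(\delta sr)$. We apply (G1), (G3) and the equivalence of norms on affine maps. The third terms have total energy at most
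\[
\frac C{(\delta sr)^2}\sum_zW_z^2\Big[\En(v;B_z^{10})+\frac{|F|^2}{r^2}+\int_{\text{cell of }z}|w-\ell(\cdot/r)|^2\Big].
\]
The first two parts tend to $0$ because $\max W_z=O(\log r)$. By Cauchy--Schwarz and the ergodic theorem, the last part is at most $C\delta^{-2}s^{-1}\|\omega-\ell\|_{L^4(\Lambda)}^2$ in the limit. The triangle inequality and \eqref{Q} give
\[
Q'(F)^{1/2}\le\big(\mu(\overline\Lambda)/s^2\big)^{1/2}+C|F|\delta^{1/2}+C\delta^{-1}s^{-3/2}\|\omega-\ell\|_{L^4(\Lambda)}.
\]

A function in $W^{1,3/2}$ is differentiable in the $L^6$ sense at almost every point \cite[Sec.~6.1]{EG}. Center $\Lambda$ at such a point, and let $\ell$ be the tangent map. The last term then vanishes as $s\to0$. Letting $\delta\to0$ afterwards, we get $Q'(\nabla\omega)\le{\rm d}\mu/{\rm d}x$ almost everywhere.
\end{IEEEproof}

\subsection{The Kelvin Field}
Write $Q(F)=F:\mathsf CF$ with $\mathsf C$ symmetric. By \eqref{Qb}, $\mathsf C$ annihilates the gradients of trivial motions. By Proposition~\ref{prop:Q}, $-{\rm div}\,\mathsf C\nabla$ is a Lam\'e operator. Its response to the point load $u\delta_0$ is the classical Kelvin field
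\[
G(x)=-\kappa\log|x|\;u+\frac1{4\pi}\Big(\frac1{\mu_{\rm T}}-\frac1{\mu_{\rm L}}\Big)\frac{(u\cdot x)\,x}{|x|^2}.
\]
The stress $\Sigma=\mathsf C\nabla G$ is homogeneous of degree $-1$, and its flux through every circle around $0$ is $-u$. Since $G(Mx)=G(x)-\kappa\log M\,u$, integration by parts gives
\begin{equation}\label{kel}
\int_{1<|x|<M}Q(\nabla G)=\kappa\log M .
\end{equation}

\begin{lemma}\label{lem:test}
A.s., for all large $R$, there is a displacement $v$ on $X\cup\{0\}$ with $v_0=u$, vanishing outside $D(0,R)$, such that $\En(v)\le(1+o(1))/(\kappa\log R)$.
\end{lemma}
\begin{IEEEproof}
Fix $\epsilon>0$. Cut off $G+\kappa\log M\,u$ so that it equals $\kappa\log M\,u$ on $D(0,3)$ and vanishes outside $D(0,M/3)$. This changes \eqref{kel} by $O(1)$. Divide by $\kappa\log M$ and interpolate on a fine triangulation. For large $M$ we obtain a continuous piecewise affine field $g$, equal to $u$ on $D(0,2)$ and to $0$ outside $D(0,M/2)$, with $\int Q(\nabla g)\le(1+\epsilon)/(\kappa\log M)$.

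Put $v^r_x=g(\bar x/r)$. Consider the triangles on which $g$ is not constant, dilated by $r$. In each square of the grid $L\Z^2$ that lies in such a triangle at distance at least $\sqrt r$ from its sides, replace $v^r$ by a minimizer with the same boundary values. The remaining links of nonzero energy lie in a set of area $o(r^2)$, and contribute $o(1)$. For large $L$, the ergodic theorem and \eqref{Q} give $\En(v^r)\le(1+2\epsilon)/(\kappa\log M)$ for all $r$ beyond a random $r_*$.

Average the displacements $v^r$ over $r=R/M,\dots,R/M^k$, where $k=\lfloor\log(R/r_*)/\log M\rfloor$. No link has nonzero energy in two of them. So the average has energy at most $(1+2\epsilon)/(k\kappa\log M)$.
\end{IEEEproof}

For the opposite bound, let $\Sigma'$ be the Kelvin stress at density $\lambda'$. Let $\chi$ be smooth, radial and nondecreasing, with $\chi=0$ on $D(0,1)$ and $\chi=1$ outside $D(0,2)$. Define
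\[
f=-\Sigma'\nabla\chi=u\delta_0+{\rm div}((1-\chi)\Sigma'),\qquad m_r(w)=\int f(x)\cdot w(rx)\,{\rm d}x .
\]
The second expression for $f$ shows that $m_r(t)=u\cdot t(0)$ for every trivial motion $t$.

\begin{lemma}\label{lem:up}
A.s.\ on the event that $0$ is attached, uniformly over displacements $v$ on $X\cup\{0\}$,
\[
|u\cdot v_0-m_R(w)|^2\le(\kappa'+o(1))\log R\;\En(v;D(0,3R)).
\]
\end{lemma}
\begin{IEEEproof}
Let $M\ge6$ and $\Omega=\{1<|x|<2M\}$. By homogeneity, for $\omega\in W^{1,3/2}(\Omega)$,
\[
m_1(\omega)-m_M(\omega)=\int_\Omega(\chi(x)-\chi(x/M))\,\Sigma':\nabla\omega .
\]
By Cauchy--Schwarz and \eqref{kel}, the square of this quantity is at most $\kappa'\log(2M)\int_\Omega Q'(\nabla\omega)$. We deduce that, for all $r$ beyond a random $r_*$ and all $v$,
\begin{equation}\label{ann}
|m_r(w)-m_{Mr}(w)|^2\le(\kappa'\log(2M)+1)\,\En(v;\{r/2<|x|<3Mr\}).
\end{equation}
Otherwise there is a sequence with these energies at most $1$ and left sides at least $\kappa'\log(2M)+1$. After subtracting trivial motions, the fields $w^r$ are bounded in $W^{1,3/2}(\Omega)$ by Lemma~\ref{lem:korn}. A subsequence converges in $L^4(\Omega)$. By Lemma~\ref{lem:lsc} the limit has $\int_\Omega Q'(\nabla\omega)\le1$, which contradicts the continuum bound.

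We take $r_*$ so that \eqref{ann} also holds with $6$ in place of $M$. Choose $r_j=(6M)^jr_0$ with $r_k=R$ and $r_0\in[r_*,6Mr_*]$. Apply \eqref{ann} from $r_j$ to $Mr_j$, and with ratio $6$ from $Mr_j$ to $r_{j+1}$. Within each of these two families the annuli are disjoint. By Cauchy--Schwarz,
\[
|m_{r_0}(w)-m_R(w)|\le\sqrt k\,\big[(\kappa'\log(2M)+1)^{1/2}+C\big]\,\En(v;D(0,3R))^{1/2}.
\]

For $r_0$ in the stated range, the functionals $u\cdot v_0-m_{r_0}(w)$ are uniformly bounded and annihilate trivial motions. They involve only a fixed finite subset of the core of $X\cup\{0\}$. By Proposition~\ref{prop:core}, for large $R$ they are at most a finite random constant times $\En(v;D(0,3R))^{1/2}$. Since $k\le\log R/\log(6M)$, letting $R\to\infty$ and then $M\to\infty$ finishes the proof.
\end{IEEEproof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:place}}\label{app:main}
By stationarity, the bounds of Lemmas~\ref{lem:test} and~\ref{lem:up} hold with probability tending to $1$ around any deterministic point, even one that moves with $R$.

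\subsection{Lower Bounds}
In case (a), take the displacements $v^{(0)}$ and $v^{(\nu)}$ of Lemma~\ref{lem:test} around $0$ and $\nu$, with radius $R/3$. Then $u+v^{(0)}-v^{(\nu)}$ vanishes at $\nu$ and equals $2u$ at $0$. Its energy is at most $(2+o(1))/(\kappa\log R)$. So \eqref{var} gives ${\rm dp}(0;u)\ge(2\kappa-o(1))\log R$.

In case (b), the nearest anchor is at distance $R\,{\rm dist}(0,Y)$. Lemma~\ref{lem:test} gives ${\rm dp}(0;u)\ge(\kappa-o(1))\log R$. Summing over two directions, we get ${\rm sp}(0)\ge(\kappa-o(1))\log\la^{-1}$.

\subsection{Upper Bounds}
Fix distinct points $y_0,\dots,y_l$ and numbers $\alpha_j$ such that $\sum_j\alpha_j\,u\cdot t(y_j)=0$ for all trivial motions $t$. We claim that with probability tending to $1$, if all the points $Ry_j$ are attached and are added to the network, then for all $v$,
\begin{equation}\label{multi}
\Big|\sum_j\alpha_j\,u\cdot v_{Ry_j}\Big|^2\le(\kappa'+o(1))\Big(\sum_j\alpha_j^2\Big)\log R\;\En(v).
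\end{equation}
Choose $\delta$ so that the discs $D(y_j,3\delta)$ are disjoint. By Lemma~\ref{lem:up}, we may replace each $u\cdot v_{Ry_j}$ by $m_{\delta R}(w(Ry_j+\cdot))$. By Cauchy--Schwarz, the square of the total error obeys the bound in \eqref{multi}. What remains is $\int h\cdot w^R$, where $h=\delta^{-2}\sum_j\alpha_jf((\cdot-y_j)/\delta)$ annihilates trivial motions. By Lemma~\ref{lem:korn}, this is at most $C\En(v)^{1/2}$. Only links in $D(0,CR)\subset\mathcal R$ have been used, so \eqref{multi} follows.

In case (a), take $y_0=0$, $y_1=e$ and $\alpha=(1,-1)$. The hypothesis holds also for $\Nt=1$, because $e\cdot Ae=0$ for antisymmetric $A$. This gives ${\rm dp}(0;u)\le(2\kappa'+o(1))\log R$.

In case (b), condition on $Y$ and fix $k$. Choose $k'$ points $y$ of $Y$ in each open quadrant. The events that $Ry$ is attached have a common positive probability. They are pairwise asymptotically independent, because $X$ is mixing. By Chebyshev's inequality, at least $k$ of them occur in each quadrant, except with probability $O(1/k')+o(1)$.

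In that case we form $k$ disjoint quadruples of attached anchors, each with one anchor per quadrant. The origin is a convex combination of each quadruple. Averaging these combinations gives weights with
\[
\sum_j\beta_j=1,\qquad\sum_j\beta_jy_j=0,\qquad\sum_j\beta_j^2\le1/k .
\]
Only finitely many selections are possible, so \eqref{multi} applies with $y_0=0$, $\alpha_0=1$ and $\alpha_j=-\beta_j$. Thus ${\rm dp}(0;u)\le(\kappa'+o(1))(1+1/k)\log R$. Let $k'\to\infty$ and then $k\to\infty$, and sum over two directions.

Comparing the upper and lower bounds shows that $\kappa(\lambda)\le\kappa(\lambda')$ whenever $\lc<\lambda'<\lambda$. So $\kappa$ is nonincreasing, and the infimum of $\kappa'$ over admissible $\lambda'$ is $\bar\kappa$.

\subsection{Points That Are Not Attached}
Let $\lambda>0$ be arbitrary, and suppose that $0$ is not attached. By Proposition~\ref{prop:core}, the values at $0$ of the finitely supported flexes of $X\cup\{0\}$ form a nonzero subspace. Its law is rotation invariant, so a.s.\ one such flex has $u\cdot v_0\ne0$. For large $R$ no anchor is within distance $1$ of its support. Hence ${\rm dp}(0;u)=\infty$.

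If the single anchor $\nu$ is not attached, take such a flex $v$ around $\nu$, and use $v-v_\nu$ in \eqref{var}. For $\lambda<\lc$ the origin is a.s.\ not attached. This completes the proof of Theorem~\ref{thm:main}. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:place}}
Put $R_1=\la^{-1/2}/\log\la^{-1}$. By the Mecke formula and Lemma~\ref{lem:test}, all but a vanishing fraction of the agents have test displacements of radius $R_1$ in both coordinate directions. Such an agent has ${\rm sp}\ge(2\kappa-o(1))\log R_1=(\kappa-o(1))\log\la^{-1}$, unless an anchor lies within distance $R_1+1$.

For any placement, the agents that close to an anchor lie in at most $C\la R_1^2|\mathcal R|=o(|\mathcal R|)$ unit grid squares. The sum of the squared agent counts over all unit squares is $O(|\mathcal R|)$ in probability. By Cauchy--Schwarz, these agents number $o(|\mathcal R|)$. \hfill$\blacksquare$

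\section{Proof of Theorem~\ref{thm:mean}}\label{app:mean}
\subsection{Ranges and Bearings}
In view of Theorem~\ref{thm:main}, it suffices to prove uniform integrability. Take $\lambda'=\lambda$. The $t_z$ are now constant vectors. We claim that whenever $0$ and $x$ are attached,
\begin{equation}\label{ui}
|v_0-v_x|^2\le\Psi(x)\,\En(v)\quad\text{for all }v,\qquad\text{where }\|\Psi(x)\|_4\le C\log(2+|x|).
\end{equation}

Consider an attached point in the cell of $z$. Follow an infinite path from it until the path enters the cell of some $z'\in\G$. The node reached lies in $U_{z'}$, and the path so far stays within distance $CW_z$. By (G1) and \eqref{loc}, the squared difference between $t_z$ and the value of $v$ at the point is at most $\En(v)$ times a variable with all moments.

It remains to compare the values of $t$ at the cells of $0$ and $x$. There is a finitely supported unit flow on $\Z^2$ between them whose strengths $h(z)$ satisfy $\sum_zh(z)^2\le C\log(2+|x|)$. Sum \eqref{loc} against this flow. The difference is at most $\sum_yS_yE_y^{1/2}$, where $E_y$ is the energy in the cell of $y$ and
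\[
S_y=C\sum_zh(z)W_z^C\,1\{|y-z|\le CW_z\}.
\]
We have $\|S_y\|_8\le C\sum_zh(z)e^{-c|y-z|}$. The inequalities of Minkowski and Young give $\|\sum_yS_y^2\|_4\le C\sum_zh(z)^2$. This proves \eqref{ui}, and with it the single-anchor case.

For Poisson anchors, let $A$ be the $1$-neighborhood of $\bigcup_{z\in\G}U_z$. Its points are attached, and $|A\cap D(0,\rho)|\ge c\rho^2$ except with probability $Ce^{-c\rho}$. Let $\nu$ be the anchor in $A$ nearest to $0$. By the Mecke formula and Cauchy--Schwarz,
\begin{align*}
\EE\,\Psi(\nu)^2&\le\la\int\EE\big[\Psi(x)^2e^{-\la|A\cap D(0,|x|)|}\big]{\rm d}x\\
&\le C\la\int\log^2(2+|x|)\big(e^{-c\la|x|^2}+e^{-c|x|}\big){\rm d}x\le C\log^2\la^{-1}.
\end{align*}
Since ${\rm sp}(0)\le2\Psi(\nu)$ when $0$ is attached, part (a) follows.

\subsection{Ranges Only}
Agents and anchors together form an independently marked Poisson process, whose core contains infinitely many anchors. If $0$ is attached, Proposition~\ref{prop:core} shows that $0$ and two of these anchors are locked in a finite set. So ${\rm sp}(0)<\infty$.

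Let $\mathcal A$ be the event that $X\setminus D(0,1)$ fills the annulus $\{1.1\le|x|\le3\}$, and that the rigid ring given by (R3) lies in the core of $X\setminus D(0,1)$. This event has positive probability. To see this, start from a configuration with a core node in $D(0,1)$, and add points that fill the annulus. Large rigid sets through that node share two nodes with the ring, so their unions with the ring are rigid. These unions stay rigid when the nodes in $D(0,1)$ are deleted, because all the remaining neighbors of those nodes lie in the ring.

For small $\phi$, the following event is independent of $\mathcal A$ and has probability at least $c\phi$. The disc $D(0,1)$ contains no anchor and exactly two points $x,y$ of $X$. They lie within $0.05$ of $0.9u^\perp$ and $-0.9u^\perp$ respectively, and the angle between $x$ and $-y$ is at most $\phi$.

On both events, $x$ and $y$ lie in the core by (R3), so $0$ is attached. Displace only the origin, by a unit vector normal to $x$. The energy is at most $C\phi^2$, and $|u\cdot v_0|\ge1/2$. Hence ${\rm sp}(0)\ge c\phi^{-2}$. Taking $\phi$ to be a small multiple of $t^{-1/2}$ proves part (b). \hfill$\blacksquare$

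\end{document}
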